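\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LB}{\operatorname{LB}}

\title[Triangular spline spaces below degree $3r$]{Pad\'e approximation and the dimension of triangular spline spaces below degree $3r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space $C^r_k(\Delta)$ consists of the $C^r$ functions that are polynomials of degree at most $k$ on each triangle of a planar triangulation $\Delta$. Its dimension is known to equal Schumaker's lower bound when $k\ge 3r+1$. We prove equality for $k\ge (8r+7)/3$ on every triangulation with no collinear edges at an interior vertex, and on many others. No genericity is assumed, and the bound is independent of the mesh. For the same triangulations we obtain degree $3r$ for all $r\ge4$. The proof converts the smoothness conditions on three adjacent triangles into a Pad\'e problem for the exponential function. For vertices in general position, the method also shows that arbitrary derivatives up to order $\rho$ at the vertices can be interpolated in degree $2\rho+1$ with smoothness about $3\rho/4$.
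\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a finite triangulation of a closed polygonal disk in $\R^2$. We write $C^r_k(\Delta)$ for the space of splines of smoothness $r$ and degree at most $k$ on $\Delta$. In finite element computations and in surface fitting one wants $k$ as small as possible for a given $r$, and this is the range where even the dimension of the space is hard to find.

Schumaker \cite{Sch} gave a lower bound for the dimension that uses only the numbers of edges and vertices and the number of slopes at each interior vertex. It is the exact dimension for $k\ge4r+1$ by Alfeld and Schumaker \cite{AS87}, and for $k\ge3r+2$ by Hong \cite{Hong}. Degree $3r+1$ was settled in \cite{AS90} under a condition on the slopes of neighbouring edges, and recently for all triangulations by Wu and Deng \cite{WD3}, the cases $r=1,2$ being in \cite{APS,WD2}. In lower degree the bound can be strict. This happens for $k=2r$ \cite{Diener} and for $k=2r+1$ \cite{YS,WD1,ZDW}, contrary to a conjecture of Schenck and Stiller \cite{SSt}. Schenck, Stillman and Yuan \cite{SSY} found a triangulation on which it is strict up to degree about $2.2r$, and asked whether the known sufficient degree can be lowered.

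Billera \cite{Bil} and Schenck and Stillman \cite{SS} recast the problem as the vanishing of a homology module. Mourrain and Villamizar \cite{MV} bounded this module by numbering the interior vertices, and gave a short proof that it vanishes for $k\ge4r+1$ by treating one vertex at a time. We follow that strategy with a new local step.

Our main result, Theorem \ref{main}, is that Schumaker's bound is the dimension for
\[
k\ge\frac{8r+7}{3},
\]
and also for $k\ge3r$ when $r\ge4$, provided that no two edges at an interior vertex are collinear. A weaker condition, on four consecutive edges, suffices. The hypothesis can be read off the mesh, and it allows every other special position of the vertices. To our knowledge, the literature contains no result below degree $3r+1$ under a local condition of this kind. Some triangulations with collinear edges remain outside the theorem, so the question of \cite{SSY} is answered here only for this class.

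The second result, Theorem \ref{interp}, concerns Hermite interpolation. Arbitrary derivatives up to order $\rho$ at the vertices can be matched by a spline of degree $2\rho+1$ with smoothness about $\rho/2$ by \v{Z}en\'{\i}\v{s}ek's elements \cite{Zen}, and about $2\rho/3$ by the supersplines of \cite{CL,IS}. For vertices in general position we reach about $3\rho/4$.

Section \ref{complex} recalls the homology module and describes its dual. Section \ref{binary} contains two lemmas on polynomials in two variables, which give the local step in Section \ref{local}. The dimension formula is proved in Section \ref{dimension} and the interpolation theorem in Section \ref{hermite}. In Section \ref{examples} we show that the constant $8/3$ is optimal for the local step, and list what remains open.

\section{The chain complex and its dual}\label{complex}

We use the notation of \cite{SS,MV}. Place $\Delta$ in the plane at height $1$ in $\R^3$, and let $R$ be the polynomial ring of $\R^3$, so that polynomials of degree at most $k$ on the plane correspond to the forms in $R_k$. Let $\Delta_0^0$ and $\Delta_1^0$ be the sets of interior vertices and interior edges, with cardinalities $f_0^0$ and $f_1^0$. Throughout,
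\[
a=r+1 .
\]
For an edge $\tau$, let $\ell_\tau$ be a linear form defining its line, and put $\J(\tau)=\langle\ell_\tau^a\rangle$. For a vertex $\gamma$, let $\m_\gamma$ be the ideal of the point $\gamma$. If $\gamma$ is interior, put $\J(\gamma)=\sum_{\tau\ni\gamma}\J(\tau)$, and let $t_\gamma$ be the number of slopes of the edges at $\gamma$. Schumaker's bound is
\begin{align*}
\LB(\Delta,r,k)={}&\binom{k+2}{2}+f_1^0\binom{k-r+1}{2}-f_0^0\left[\binom{k+2}{2}-\binom{r+2}{2}\right]\\
&+\sum_{\gamma\in\Delta_0^0}\ \sum_{j=1}^{k-r}(r+j+1-j\,t_\gamma)_+ .
\end{align*}
Let $H_0(\J)$ be the cokernel of the boundary map
\[
\bigoplus_{\tau\in\Delta_1^0}\J(\tau)\longrightarrow\bigoplus_{\gamma\in\Delta_0^0}\J(\gamma).
\]
By \cite{SS} and \cite[Sections 2 and 4]{MV}, for $k\ge r$,
\begin{equation}\label{euler}
\dim C^r_k(\Delta)=\LB(\Delta,r,k)+\dim H_0(\J)_k .
\end{equation}

We say that a functional $F\in R_k^*$ \emph{kills} a homogeneous ideal $I$ if it vanishes on $I_k$. A \emph{compatible family} assigns a functional $F_\gamma\in R_k^*$ to each vertex, in such a way that $F_\gamma=0$ on the boundary and
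\begin{equation}\label{compatible}
F_\gamma-F_{\gamma'}\ \text{ kills }\ \J(\tau)\qquad\text{for each edge }\tau=\gamma\gamma'.
\end{equation}
Every functional on $H_0(\J)_k$ comes from such a family. Hence $H_0(\J)_k=0$ if, in every compatible family, $F_\gamma$ kills $\J(\gamma)$ for all $\gamma\in\Delta_0^0$. This dual description is also the starting point of \cite{WD3}.

We need two standard facts. First, the $a$-th powers of $t$ pairwise non-proportional linear forms in two variables generate an ideal whose part of degree $n\ge a$ has dimension
\begin{equation}\label{hilbert}
\min\{n+1,\ t(n-a+1)\};
\end{equation}
see \cite{GS}. Consequently, for four distinct lines through $\gamma$,
\begin{equation}\label{four}
\langle\ell_0^a,\ell_1^a,\ell_2^a,\ell_3^a\rangle\,\m_\gamma^s=\m_\gamma^{a+s}\qquad\text{if } s\ge\lfloor r/3\rfloor .
\end{equation}
Second, for distinct points $\gamma,\gamma'$,
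\begin{equation}\label{two}
(\m_\gamma^s+\m_{\gamma'}^s)_n=R_n\qquad\text{if } n\ge2s-1,
\end{equation}
as one sees on monomials when both are coordinate points.

\section{Two lemmas on binary forms}\label{binary}

Let $S=\R[x,y]$. The \emph{order} of a power series is the least degree of its nonzero terms. The first lemma follows from the classical normality of the Pad\'e table of the exponential.

\begin{lem}\label{pade}
Let $0\ne\ell\in S_1$, and let $g,h\in S$ have degree at most $c$. Suppose that $g-e^\ell h$ has order at least $N>c$. If $N\ge2c+2$, then $g=h=0$. If $N\le2c+1$, then the term of degree $N$ of $g-e^\ell h$ is divisible by $\ell^{\,2(N-c)-1}$.
\end{lem}

\begin{proof}
Let $u,v\in\R[t]$ have degree at most $d$, not both zero. Then $u-e^tv$ has order at most $2d+1$. This is clear if $v=0$. Otherwise its derivative of order $d+1$ is $e^t$ times a nonzero polynomial of degree at most $d$.

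Choose a basis $\ell,\mu$ of $S_1$, and write $g=\sum\mu^jg_j(\ell)$ and $h=\sum\mu^jh_j(\ell)$, where $g_j,h_j$ have degree at most $c-j$. If $(g_j,h_j)\ne(0,0)$, then $N-j\le2(c-j)+1$, that is, $j\le2c+1-N$. Both assertions follow.
\end{proof}

For the second lemma we use Pl\"ucker's formula on $\mathbb P^1$. Let $V$ be a complex vector space of dimension $m$ whose elements are homogeneous rational functions of degree $N$ in $x,y$. At a point $\pi\in\mathbb P^1(\mathbb C)$, the nonzero elements of $V$ have $m$ different orders of vanishing, a pole being counted negatively. Let $w_\pi$ be the sum of these orders minus $\binom m2$. It is the order at $\pi$ of the Wronskian of $V$, so
\begin{equation}\label{plucker}
\sum_\pi w_\pi=m(N-m+1).
\end{equation}
We have $w_\pi\ge0$ if no element of $V$ has a pole at $\pi$. For any basis of $V$, the sum of its orders at $\pi$, minus $\binom m2$, is a lower bound for $w_\pi$. We name a point of $\mathbb P^1$ by a linear form vanishing there.

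\begin{lem}\label{wronski}
Let $\ell_0,\ell_3\in S_1$, neither being a multiple of $x$ or of $y$; they may be proportional to each other. Let $N,\nu\ge0$ satisfy
\begin{equation}\label{range}
3N+2\nu+4<2a,
\end{equation}
and put $D=2N+\nu+2-a$. Let $p,q\in S_N$ be such that $x^\nu\ell_0^a\,p$ and $y^\nu\ell_3^a\,q$ belong to $\langle x^a,y^a\rangle$.
\begin{enumerate}
\item[(i)] If $D\le0$, then $p=q=0$.
\item[(ii)] If $p\ne q$ and $\ell^K$ divides $p-q$ for a linear form $\ell$, then $K\le2D+3$.
\item[(iii)] If $p=q$, then $\ell_0^ap$ and $\ell_3^ap$ belong to $\langle x^a,y^a\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=a-\nu$, so that $b>N$ and $D=2N+2-b$. Write
\[
\ell_0^ap=x^bu_1+y^au_2,\qquad \ell_3^aq=x^av_1+y^bv_2,
\]
and set $f=x^bu_1/\ell_0^a$ and $g=y^bv_2/\ell_3^a$. At $x$, the functions $f$ and $q-g$ have orders at least $b$ and $a$. At $y$, the same is true of $g$ and $p-f$.

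Suppose that $p\ne0$. Then $f$ has a pole at $\ell_0$. Otherwise $f$ would be a form of degree $N$ divisible by $x^b$, hence zero, and $y^a$ would divide $p$. So $V_1=\operatorname{span}(p,f)$ has dimension $2$, and for this space
\[
w_x\ge b-1,\qquad w_y\ge a-1,\qquad w_{\ell_0}\ge-a-1 .
\]
By \eqref{plucker}, $b-3\le2N-2$, which says that $D\ge1$. If $\ell^K$ divides $p$, our lower bound for $w_\ell$ increases by at least $K-1$, whether or not $\ell$ is one of the three points listed. Hence $K\le D$. The same holds for $q\ne0$, with $V_2=\operatorname{span}(q,g)$. This proves (i), and it proves (ii) and (iii) when $p$ or $q$ is zero.

Now let $p,q$ be nonzero, and let $V=V_1+V_2$.

\smallskip
\emph{Case $\dim V=2$.} The only forms in $V_1$ are the multiples of $p$, so $q$ is one of them, and (ii) follows from the bound $K\le D$ above. Comparing poles shows that $\ell_0$ and $\ell_3$ are proportional. The only elements of $V_1$ of order at least $b$ at $x$ are the multiples of $f$. Thus $f$ is proportional to $q-g$, and has order at least $a$ at $x$. This gives (iii).

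\smallskip
\emph{Case $\dim V=3$.} We show that this cannot occur. The right side of \eqref{plucker} is $3N-6$.

If $p$ and $q$ are proportional, then $(f,q-g,p)$ and $(g,p-f,p)$ are bases of $V$, so $w_x,w_y\ge a+b-3$. The poles contribute at least $-a-2$ each if they are distinct, and at least $-2a-2$ if they coincide. Hence $2b-10\le3N-6$, contrary to \eqref{range}.

If $p$ and $q$ are independent, then $(f,p,q)$ is a basis. The only pole is $\ell_0$, and $w_{\ell_0}\ge-a-2$. At least one of the pairs $(f,q-g)$ and $(g,p-f)$ is independent, because $V_1\ne V_2$. So one of $w_x,w_y$ is at least $a+b-3$, and the other is at least $a-2$. Hence $a+b-7\le3N-6$, again contrary to \eqref{range}.

\smallskip
\emph{Case $\dim V=4$.} Here $p\ne q$, and only (ii) has to be proved. We have
\[
w_x,\ w_y\ \ge\ (a+b+0+1)-6=a+b-5 .
\]
The poles contribute at least $(-a+0+1+2)-6=-a-3$ each if they are distinct, and at least $-2a-4$ if they coincide. These bounds add up to at least $2b-16$.

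We now use $p-q$ as a basis element at the point $\ell$. If $\ell$ is not one of the points above, this gives $w_\ell\ge K-3$. If it is $x$, $y$ or a common pole, the bound there increases by $K-1$. If it is one of two distinct poles, the bound increases by $K-2$. In every case \eqref{plucker} yields
\[
2b-16+K-3\le4N-12,
\]
that is, $K\le2D+3$.
\end{proof}

\section{The conditions on three adjacent triangles}\label{local}

Consider three consecutive triangles $\gamma\omega_0\omega_1$, $\gamma\omega_1\omega_2$, $\gamma\omega_2\omega_3$ around a vertex $\gamma$, as in Figure \ref{fig}. We allow $\omega_0=\omega_3$. Let $\ell_i$ be an equation of the line $\gamma\omega_i$, and let $L_1$ and $L_2$ be equations of the lines $\omega_0\omega_1$ and $\omega_2\omega_3$. We call the corner of $\gamma\omega_1\omega_2$ at $\gamma$ \emph{regular} if
\begin{itemize}
\item neither $\ell_0$ nor $\ell_3$ is proportional to $\ell_1$ or to $\ell_2$, and
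\item $L_1$ and $L_2$ are not proportional.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,font=\small]
\coordinate (g) at (0,0);
\coordinate (a) at (-2,0.4);
\coordinate (b) at (-1.1,-1.5);
\coordinate (c) at (1.2,-1.5);
\coordinate (d) at (2,0.7);
\draw (a)--node[left]{$L_1$}(b)--(c)--node[right]{$L_2$}(d);
\draw (g)--node[above]{$\ell_0$}(a);
\draw (g)--node[left]{$\ell_1$}(b);
\draw (g)--node[right]{$\ell_2$}(c);
\draw (g)--node[above]{$\ell_3$}(d);
\foreach \p in {g,a,b,c,d}{\fill (\p) circle (1.3pt);}
\node[above] at (g){$\gamma$};
\node[left] at (a){$\omega_0$};
\node[below] at (b){$\omega_1$};
\node[below] at (c){$\omega_2$};
\node[right] at (d){$\omega_3$};
\end{tikzpicture}
\caption{Notation at a corner.}\label{fig}
\end{figure}

\begin{prop}\label{corner}
Put $c=3r-k$, and let $s\ge0$ be an integer. Assume that either
\begin{equation}\label{H1}
3c\le a-6\quad\text{and}\quad 2c+s\le a-6,
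\end{equation}
or
\begin{equation}\label{H2}
c=0,\qquad s\ge1,\qquad 2s+3\le a .
\end{equation}
At a regular corner, let $F\in R_k^*$ kill the ideals
\begin{equation}\label{ideals}
\langle\ell_1^a,\ell_2^a\rangle,\qquad
\ell_0^aL_1^a\,(\m_\gamma^s\cap\m_{\omega_1}^s),\qquad
\ell_3^aL_2^a\,(\m_\gamma^s\cap\m_{\omega_2}^s).
\end{equation}
Then $F$ kills $\langle\ell_0^a,\ell_1^a,\ell_2^a,\ell_3^a\rangle\,\m_\gamma^s$.
\end{prop}

\begin{proof}
\emph{Step 1: the exponential.}
Put $x=\ell_1$, $y=\ell_2$ and $A=S/\langle x^a,y^a\rangle$. For $f\in A$, let $[f]$ be the coefficient of $(xy)^{a-1}$. The pairing $[fg]$ on $A$ is perfect, and it pairs $A_N$ with $A_{2a-2-N}$. Our assumptions give $k\ge2a-2$.

Let $L$ be a linear form with $L(\gamma)\ne0$, so that $R_k=\bigoplus_{n\le k}L^{k-n}S_n$. Since $F$ kills $\langle x^a,y^a\rangle$, there is a unique $\Psi_L\in A$ such that
\begin{equation}\label{psi}
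F\left(\frac{L^{k-n}}{(k-n)!}\,f\right)=[\Psi_L f]\qquad\text{for all } f\in S_n,\ 0\le n\le k .
\end{equation}
Scale $L_1$ and $L_2$ so that they agree at $\gamma$. Then $\ell=L_1-L_2$ is a nonzero element of $S_1$. Put $P=\Psi_{L_1}$ and $Q=\Psi_{L_2}$. Substituting
\[
\frac{L_1^{\,j}}{j!}=\sum_{i=0}^{j}\frac{L_2^{\,j-i}}{(j-i)!}\,\frac{\ell^{\,i}}{i!}
\]
in \eqref{psi}, and using that $A$ vanishes in degrees above $k$, we obtain
\begin{equation}\label{exp}
P=e^{\ell}\,Q\qquad\text{in } A .
\end{equation}

\smallskip
\emph{Step 2: the conditions on homogeneous components.}
Put $M=a-2-s$, and note that $M\ge2c+1$. In degrees at most $M$ we identify $A$ with $S$. Let $N\ge0$ satisfy $c<N\le M$, and set
\[
\nu=(c+s+1-N)_+ .
\]
Then $\nu\le s\le a-2-N$. For $f\in S_{a-2-N-\nu}$, the form $x^\nu fL_1^{N-c-1}$ has degree $a-3-c=k-2a$. It lies in $\m_\gamma^s$, and it lies in $\m_{\omega_1}^s$ because $\m_{\omega_1}=\langle x,L_1\rangle$. By \eqref{ideals} and \eqref{psi}, the component $P_N$ of degree $N$ satisfies $[P_N\ell_0^ax^\nu f]=0$ for all such $f$. The same argument applies to $Q$. Thus
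\begin{equation}\label{graded}
x^\nu\ell_0^aP_N=0\quad\text{and}\quad y^\nu\ell_3^aQ_N=0\qquad\text{in } A .
\end{equation}

Moreover, \eqref{range} holds whenever $\nu>0$ or $N\le2c+1$. Indeed, if $\nu>0$, then $N\le c+s$ and
\[
3N+2\nu+4=N+2c+2s+6 .
\]
Under \eqref{H1} this is at most $a+2c+s+4<2a$, because $N\le M$. Under \eqref{H2} it is at most $3s+6<2a$. If $\nu=0$ and $N\le2c+1$, then we are in case \eqref{H1}, and $3N+4\le6c+7<2a$.

\smallskip
\emph{Step 3: induction on the degree.}
Let $\g$ be the homogeneous ideal of all $u\in A$ with $\ell_0^au=\ell_3^au=0$. By \eqref{psi}, it is enough to prove that $P_N\in\g$ for all $N\le M$.

Let $g$ and $h$ be the parts of $P$ and $Q$ of degree at most $c$; they are zero if $c<0$. For a homogeneous $u\in\g$ of degree greater than $c$, we may replace $(P,Q)$ by $(P-e^\ell u,\ Q-u)$. This preserves \eqref{exp}, \eqref{graded}, the polynomials $g,h$, and the class of $P$ modulo $\g$. We use such replacements to make $P_N=Q_N=0$ for $c<N\le M$, in increasing order of $N$.

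Suppose that this has been done in the degrees below $N$. By \eqref{exp}, the series $g-e^\ell h$ has order at least $N$, and its term of degree $N$ is $Q_N-P_N$. We claim that $P_N=Q_N$.

If $N\ge2c+2$, this holds because $g=h=0$ by Lemma \ref{pade}. Let $N\le2c+1$, and apply Lemma \ref{wronski} to $p=P_N$ and $q=Q_N$. Under \eqref{H2} we have $N=1$ and $D=s+4-a\le0$, so part (i) proves the claim. Under \eqref{H1}, suppose that $P_N\ne Q_N$. Lemma \ref{pade} and part (ii) give
\[
2(N-c)-1\le2D+3=4N+2\nu+7-2a .
\]
Since $N+\nu\le\max\{2c+1,\ c+s+1\}$, we deduce that
\[
a\le N+\nu+c+4\le\max\{3c+5,\ 2c+s+5\},
\]
which contradicts \eqref{H1}. The claim is proved.

The common value $u=P_N=Q_N$ belongs to $\g$, by \eqref{graded} if $\nu=0$ and by Lemma \ref{wronski}(iii) if $\nu>0$. The replacement defined by $u$ completes the induction step.

At the end, $g-e^\ell h$ has order greater than $M\ge2c+1$, so $g=h=0$ by Lemma \ref{pade}. The modified $P$ therefore vanishes in all degrees up to $M$, and the original components $P_N$ lie in $\g$.
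\end{proof}

\section{Dimension formula for degree $k\ge(8r+7)/3$}\label{dimension}

In this section we assume that
\begin{equation}\label{degree}
k\ge\frac{8r+7}{3},\qquad\text{or}\qquad r\ge4\ \text{ and }\ k\ge3r .
\end{equation}
We begin with a criterion that can be applied to any triangulation. Like the upper bound of \cite{MV}, it involves a numbering of the interior vertices.

\begin{prop}\label{numbering}
Assume \eqref{degree}. Suppose that $\Delta_0^0$ can be numbered so that each $\gamma\in\Delta_0^0$ belongs to a triangle $\gamma\omega_1\omega_2$ with the following properties:
\begin{enumerate}
\item each of $\omega_1,\omega_2$ is on the boundary or precedes $\gamma$;
\item if $t_\gamma\ge3$, the corner at $\gamma$ is regular;
\item if $t_\gamma\ge4$, the forms $\ell_0$ and $\ell_3$ are not proportional.
\end{enumerate}
Then $\dim C^r_k(\Delta)=\LB(\Delta,r,k)$.
\end{prop}

\begin{proof}
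By \eqref{euler}, we must show that $H_0(\J)_k=0$. Put $s=\lfloor r/3\rfloor$ and $c=3r-k$. If $k\ge(8r+7)/3$, then $3c\le r-7$ and $2c+s\le r-14/3$. As $2c+s$ is an integer, \eqref{H1} holds. The second alternative of \eqref{degree} is contained in the first when $r\ge7$. For $r=4,5,6$ it suffices to take $k=3r$, because $H_0(\J)$ is generated in degree $a$, and then \eqref{H2} holds. In all these cases $k-2a\ge\max\{0,2s-1\}$.

Fix a compatible family. Call a vertex $\gamma$ \emph{settled} if $F_\gamma$ kills $\ell_\tau^a\m_\gamma^s$ for every edge $\tau$ at $\gamma$. Boundary vertices are settled. We prove, following the numbering, that all vertices are. Let $\gamma\omega_1\omega_2$ be as in the statement, with $\omega_1$ and $\omega_2$ settled.

By \eqref{compatible} for the edges $\gamma\omega_1$ and $\gamma\omega_2$,
\[
F_{\omega_1}(\ell_1^a\ell_2^af)=F_{\omega_2}(\ell_1^a\ell_2^af)\qquad\text{for } f\in R_{k-2a}.
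\]
The left side vanishes for $f\in\m_{\omega_1}^s$, and the right side for $f\in\m_{\omega_2}^s$. By \eqref{two}, both vanish identically. Since $\ell_2(\omega_1)\ne0$,
\[
R_{k-a}=\ell_2^aR_{k-2a}+(\m_{\omega_1}^s)_{k-a}.
\]
Hence $F_{\omega_1}$ kills $\langle\ell_1^a\rangle$, and so does $F_\gamma$. By symmetry, $F_\gamma$ kills $\langle\ell_1^a,\ell_2^a\rangle$. If $t_\gamma=2$, this shows that $\gamma$ is settled.

Let $t_\gamma\ge3$. By \eqref{compatible} for the edges $\gamma\omega_0$ and $\omega_0\omega_1$, the difference $F_\gamma-F_{\omega_1}$ kills $\langle\ell_0^aL_1^a\rangle$. Since $F_{\omega_1}$ kills $L_1^a\m_{\omega_1}^s$, it follows that $F_\gamma$ kills $\ell_0^aL_1^a\m_{\omega_1}^s$. Likewise it kills $\ell_3^aL_2^a\m_{\omega_2}^s$. By Proposition \ref{corner}, $F_\gamma$ kills $\langle\ell_0^a,\ell_1^a,\ell_2^a,\ell_3^a\rangle\m_\gamma^s$. This ideal is $\J(\gamma)\m_\gamma^s$ if $t_\gamma=3$, and it is $\m_\gamma^{a+s}$ if $t_\gamma\ge4$, by \eqref{four}. In both cases $\gamma$ is settled.

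Finally, let $\tau=\gamma\gamma'$ be any edge. The functional $f\mapsto F_\gamma(\ell_\tau^af)=F_{\gamma'}(\ell_\tau^af)$ on $R_{k-a}$ vanishes on $\m_\gamma^s$ and on $\m_{\gamma'}^s$, so it is zero by \eqref{two}. Thus $F_\gamma$ kills $\J(\gamma)$ for every interior vertex $\gamma$, and $H_0(\J)_k=0$.
\end{proof}

The next lemma, a variant of \cite[Lemma 3.3]{SS}, produces the numbering.

\begin{lem}\label{hull}
Let $U$ be a nonempty set of interior vertices. There is a triangle $\gamma\omega_1\omega_2$ with $\gamma\in U$ and $\omega_1,\omega_2\notin U$ for which $L_1$ and $L_2$ are not proportional.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of triangles having a vertex in $U$, and let $\omega_1$ be an extreme point of the convex hull of their union. The points of $U$ are interior to this union, so $\omega_1\notin U$. The triangles of $\mathcal T$ at $\omega_1$ lie in a sector of angle less than $\pi$. Take the first of them in angular order, and let $\omega_1\omega_2$ be its first edge. If $\omega_2$ were in $U$, there would be a triangle of $\mathcal T$ on the other side of this edge, which is impossible. So $\omega_2\notin U$, and the third vertex $\gamma$ belongs to $U$.

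The triangle $\gamma\omega_0\omega_1$ is also in $\mathcal T$. The two triangles therefore have total angle less than $\pi$ at $\omega_1$. Hence $L_1(\omega_2)\ne0$, whereas $L_2(\omega_2)=0$.
\end{proof}

\begin{thm}\label{main}
Suppose that, at each interior vertex $\gamma$ of $\Delta$, any $\min\{t_\gamma,4\}$ consecutive edges have different slopes. This holds in particular if no two edges at an interior vertex are collinear. Then
\[
\dim C^r_k(\Delta)=\LB(\Delta,r,k)
\]
for all $r\ge0$ and $k\ge(8r+7)/3$, and for all $r\ge4$ and $k\ge3r$.
\end{thm}

\begin{proof}
Apply Lemma \ref{hull} repeatedly, with $U$ the set of interior vertices not yet numbered, and give $\gamma$ the next number. Together with the hypothesis on slopes, this gives the three properties in Proposition \ref{numbering}.
\end{proof}

\section{Interpolation at the vertices}\label{hermite}

\begin{thm}\label{interp}
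Suppose that no two edges of $\Delta$ with a common vertex are collinear. Let $k\ge8(r+1)/3$ and $k\ge2\rho+1$. Prescribe arbitrary values for the partial derivatives of order at most $\rho$ at every vertex. Then there is a spline in $C^r_k(\Delta)$ whose polynomial piece on each triangle has the prescribed derivatives at the three vertices of that triangle.
\end{thm}

\begin{proof}
We may increase $\rho$ so that $n=\rho+1$ equals $\lfloor(k+1)/2\rfloor$. Put $s=n-a$ and $c=3r-k$. Then $s\ge a/3$ and $3c\le a-9$, while
\[
2c+s\le5a-\tfrac{11}{2}-\tfrac32k\le a-\tfrac{11}{2}.
\]
So \eqref{four} and \eqref{H1} hold.

For an edge or triangle $\beta$, let $K(\beta)$ be the space of forms of degree $k$ that lie in $\m_\gamma^n$ for each vertex $\gamma$ of $\beta$. In the barycentric coordinates of a triangle $\sigma$, the derivatives of order less than $n$ at a vertex correspond to the monomials in which the coordinate of that vertex has exponent greater than $k-n$. These three sets of monomials are disjoint, because $k\ge2n-1$. Hence there is $f_\sigma\in R_k$ with the prescribed derivatives at the vertices of $\sigma$. Since $k-n\ge a-1$, the same description gives
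\begin{equation}\label{Ksplit}
K(\tau)=K(\sigma)+\bigl(K(\tau)\cap\J(\tau)\bigr)\qquad\text{for each edge }\tau\text{ of }\sigma .
\end{equation}

The jump $\delta_\tau$ of $(f_\sigma)$ across an oriented interior edge lies in $K(\tau)$. We need forms $h_\sigma\in K(\sigma)$ with the same jumps modulo $\J(\tau)$, for then $(f_\sigma-h_\sigma)$ is the required spline.

Define a \emph{cocycle} to be a family of functionals $G_\tau\in K(\tau)^*$, changing sign with the orientation of $\tau$, such that
\begin{itemize}
\item $G_\tau=0$ for boundary edges;
\item $G_\tau$ vanishes on $K(\tau)\cap\J(\tau)$;
\item the sum of the $G_\tau$ around each triangle $\sigma$ vanishes on $K(\sigma)$.
\end{itemize}
By linear duality, the $h_\sigma$ exist if $\sum_\tau G_\tau(\delta_\tau)=0$ for every cocycle.

Let $\gamma$ be an interior vertex, and let $F\in R_k^*$ kill $\J(\gamma)$. Taking $G_\tau=F|_{K(\tau)}$ on the edges leaving $\gamma$, and zero elsewhere, gives a cocycle, which we call \emph{local}. It has the required property, because the jumps around $\gamma$ add up to zero. It remains to prove that every cocycle is a sum of local ones.

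Call an edge \emph{null} if $G_\tau=0$, and call a triangle null if its three edges are. By \eqref{Ksplit}, a triangle with two null edges is null. Modify a given cocycle by local ones so that the number of null triangles is maximal, and suppose that some triangle is not null. Boundary edges are null, so there is a non-null triangle $\sigma=\gamma\omega_1\omega_2$ whose edge $\omega_1\omega_2$ is null. Its other two edges are not null, hence interior, and we have the configuration of Figure \ref{fig}. The hypothesis at $\gamma$ and at $\omega_1$ shows that the corner at $\gamma$ is regular.

The functionals $G_{\gamma\omega_1}$ and $G_{\gamma\omega_2}$ agree on $K(\sigma)$. Let $F\in R_k^*$ equal them on $K(\sigma)$ and vanish on the remaining barycentric monomials of $\sigma$. Then $F$ kills $\langle\ell_1^a,\ell_2^a\rangle$, and by \eqref{Ksplit} it restricts to $G_{\gamma\omega_i}$ on $K(\gamma\omega_i)$ for $i=1,2$. In particular $F$ does not kill $\m_\gamma^n$. Since $\m_\gamma^{2a-1}\subset\langle\ell_1^a,\ell_2^a\rangle$, this forces $n<2a$.

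A form of degree $k$ in $\ell_0^aL_1^a(\m_\gamma^s\cap\m_{\omega_1}^s)$ therefore lies in $K(\gamma\omega_0\omega_1)$. Both $G_{\gamma\omega_0}$ and $G_{\omega_0\omega_1}$ vanish on it, so $G_{\gamma\omega_1}$ does too. The same holds on the other side of $\sigma$. Thus $F$ kills the ideals \eqref{ideals}, and by Proposition \ref{corner} it kills $\langle\ell_0^a,\ell_1^a,\ell_2^a,\ell_3^a\rangle\m_\gamma^s$.

If $\omega_0\ne\omega_3$, this ideal is $\m_\gamma^n$ by \eqref{four}, a contradiction. So $\omega_0=\omega_3$, the vertex $\gamma$ is interior with three edges, and $F$ kills $\J(\gamma)\m_\gamma^s$. The space $\J(\gamma)_k$ is graded by the degree in $\ell_1,\ell_2$ of the barycentric monomials, and $F$ vanishes by definition on the monomials for which this degree is less than $n$. Hence $F$ kills $\J(\gamma)$. Subtracting the local cocycle of $F$ makes $\sigma$ null. It affects only the three triangles at $\gamma$, none of which was null. This contradicts maximality.
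\end{proof}

\section{Examples and remarks}\label{examples}

\begin{example} Vertices in general position.
\end{example}

Take a finite set of points with no three on a line, and any triangulation with these vertices. Theorems \ref{main} and \ref{interp} both apply. The table compares the degree from which Theorem \ref{main} gives the dimension with the degree $3r+1$ of \cite{AS90,WD3}.
\[
\begin{array}{c|ccccc}
r&4&7&10&16&100\\\hline
3r+1&13&22&31&49&301\\
\text{Theorem \ref{main}}&12&21&29&45&269
\end{array}
\]
Hermite data of order $\rho\ge1$ at the points can be interpolated in degree $2\rho+1$ with smoothness $\lfloor(6\rho-5)/8\rfloor$.

\begin{example} The local step fails for $k\le(8r+2)/3$.
\end{example}

Let $r\ge1$ and $2r\le k\le(8r+2)/3$, so that $c=3r-k$ satisfies $c\ge0$ and $3c\ge a-3$. Take any regular corner at which $\ell_0,\dots,\ell_3$ define four distinct lines, and keep the notation of Section \ref{local}. The Pad\'e approximant of the exponential gives $g,h\in\R[\ell]$ of degree $c$, with constant term $1$, such that $g-e^\ell h$ has order $2c+1$.

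By \eqref{hilbert}, the ideals $\ell_0^aA$ and $\ell_3^aA$ have zero intersection in degrees at most $4a/3-1$. By duality, the sum of their annihilators contains $A_N$ for $N\ge2a/3-1$, and hence for $N\ge2c+1$. So we can write
\[
g-e^\ell h=u_3-u_0\quad\text{in } A,\qquad \ell_0^au_0=\ell_3^au_3=0,
\]
with $u_0,u_3$ of positive order. Then $P=g+u_0$ and $Q=h+e^{-\ell}u_3$ satisfy \eqref{exp}, and they define a functional $F$ by \eqref{psi}.

For $f\in S$ of degree at most $k-2a$, we have $[P\ell_0^af]=[g\ell_0^af]=0$, because $g\ell_0^af$ has degree less than $2a-2$. The same holds for $Q$ and $\ell_3$. So $F$ kills $\langle\ell_1^a,\ell_2^a,\ell_0^aL_1^a,\ell_3^aL_2^a\rangle$. But $P$ has constant term $1$, so $F$ does not kill $\m_\gamma^{2a-2}$. By \eqref{four}, the conclusion of Proposition \ref{corner} fails for $s=\lfloor r/3\rfloor$. The degree $(8r+7)/3$ is thus within two of the best that this local step can give.

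\medskip
\noindent\textbf{Remark 1.} Theorem \ref{main} allows vertices at which exactly two or exactly three straight lines cross, and Proposition \ref{numbering} allows further collinear edges. They do not cover all triangulations. For instance, take a triangulated convex pentagon with at least two interior edges at each corner, whose only outward edges prolong its sides to the tips of a pentagram. The first vertex of the pentagon to be numbered has no suitable regular corner. We have not proved the bound $(8r+7)/3$ for such meshes.

\medskip
\noindent\textbf{Remark 2.} The second example limits the method, but it does not produce a nonzero element of $H_0(\J)_k$. We do not know the optimal degree in Theorem \ref{main}. By \cite{Diener}, it is at least $2r+1$, even when no two edges at an interior vertex are collinear.

\medskip
\noindent\textbf{Remark 3.} Our results in degree $3r$ start at $r=4$. For $r=1$, the formula fails in that degree on some triangulations \cite{WD1}. The cases $r=2$ and $r=3$, the first of which is asked about in \cite{WD2,WD3}, are not decided here.

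\end{document}
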